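\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imaginary}{Im}
\DeclareMathOperator{\arsinh}{arsinh}

\numberwithin{equation}{section}

\begin{document}
\title[Prescribed decay of semi-uniformly stable semigroups]{Prescribed decay of Hilbert space contraction semigroups with empty spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the decay of a semi-uniformly stable semigroup with empty spectrum can be prescribed up to asymptotic equivalence. If a positive function $r$ decreases to $0$ and $r'(t)=O(1/t)$, for instance if $r$ is convex, we construct a contraction semigroup $(T(t))_{t\geq 0}$ on a Hilbert space whose generator $A$ has compact resolvent and empty spectrum, and for which
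$$
\lim_{t\to\infty}\frac{\|T(t)A^{-k}\|}{r(t)^{k}}=1, \qquad k=1,2,\dots.
$$
The condition $O(1/t)$ is best possible, even among all bounded semigroups on Banach spaces. We also determine the spectra that are compatible with such a rate, and we obtain arbitrarily slow decay, at all large times, for a dense set of smooth vectors. This sharpens a theorem of Callewaert, Neyt, and Vindas.
\end{abstract}

\maketitle

\section{Introduction}\label{s:Intro}

A basic problem in the asymptotic theory of evolution equations is to decide how much the spectrum of the generator reveals about the long-time behavior of solutions. The monographs \cite{ABHN,vN} and the survey \cite{CST} provide background on this problem.

Let $\mathcal{T}=(T(t))_{t\geq0}$ be a bounded $C_0$-semigroup on a complex Banach space, with generator $A$. One calls $\mathcal{T}$ \emph{semi-uniformly stable} when $0\notin\sigma(A)$ and $\|T(t)A^{-1}\|\to0$ as $t\to\infty$. This happens precisely when $\sigma(A)\cap i\R=\varnothing$; see \cite{AB,BD}, and \cite{CNV2} for a recent approach. Callewaert, Neyt, and Vindas proved that no rate of convergence can be added to this criterion, even if the spectrum is empty.

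\begin{theorem}[{\cite[Theorem 1.2]{CNV}}]\label{t:CNV}
To every positive function $r$ tending to $0$ there correspond a Banach space $X$, a bounded $C_0$-semigroup on $X$ with $\sigma(A)=\varnothing$, and a vector $x\in X$ such that $\limsup_{t\to\infty}\|T(t)A^{-1}x\|/r(t)=\infty$.
\end{theorem}

The space in this theorem is a function space with a norm of supremum type that is tailored to $r$, and the conclusion is a lower bound along a sequence of times. One is thus led to ask whether there are Hilbert space examples and, more ambitiously, which functions actually occur as the decay rate. Our main result shows that every sufficiently regular rate, slow or fast, occurs for a Hilbert space contraction semigroup. We write $f(t)\sim g(t)$ if $f(t)/g(t)\to1$ as $t\to\infty$.

\begin{theorem}\label{t:Main}
Let $r:[0,\infty)\to(0,\infty)$ be non-increasing with limit $0$. Assume that $r$ is locally absolutely continuous on $(0,\infty)$ and that
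\begin{equation}\label{eq:Reg}
r'(t)=O(1/t), \qquad t\to\infty.
\end{equation}
Then there is a contraction $C_0$-semigroup on a separable Hilbert space whose generator $A$ has compact resolvent, satisfies $\sigma(A)=\varnothing$, and is such that
\[
\|T(t)A^{-k}\|\sim r(t)^{k} \qquad \text{for every integer } k\geq1.
\]
\end{theorem}

Every convex $r$ with limit $0$ satisfies \eqref{eq:Reg}, since $t|r'(t)|\leq r(0)$. Hence $1/\log\log t$, $t^{-\alpha}$, $e^{-t}$, and $\exp(-e^{t})$ are all exact rates of semigroups with empty spectrum. As all separable infinite-dimensional Hilbert spaces are isometrically isomorphic, the space can be fixed before $r$ is given. It was observed in \cite{CNV} that this is impossible for some Banach spaces.

The function $\|T(t)A^{-1}\|$ of a contraction semigroup is non-increasing and Lipschitz continuous, and one might expect that these are the only restrictions. That is not so. In fact, \eqref{eq:Reg} cannot be relaxed by any factor tending to infinity, even if one allows arbitrary Banach spaces, arbitrary spectra, and multiplicative constants.

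\begin{theorem}\label{t:Sharp}
Let $\Psi$ be a positive function on $[0,\infty)$ tending to $\infty$. There is a smooth non-increasing function $r:[0,\infty)\to(0,\infty)$ with limit $0$ and with $|r'(t)|\leq\Psi(t)/t$ for $t>0$, which has the following property. If a bounded $C_0$-semigroup on a Banach space satisfies $0\notin\sigma(A)$ and $\|T(t)A^{-1}\|=O(r(t))$, then
\[
\liminf_{t\to\infty}\frac{\|T(t)A^{-1}\|}{r(t)}=0.
\]
\end{theorem}

Without any regularity, a monotone rate can still be attained up to a small change of time. We shall deduce Theorem \ref{t:Main} from this more general fact.

\begin{theorem}\label{t:Monotone}
Let $r:[0,\infty)\to(0,\infty)$ be non-increasing with limit $0$. There are a positive function $\varepsilon$ tending to $0$ and a contraction $C_0$-semigroup on a separable Hilbert space, whose generator $A$ has compact resolvent and empty spectrum, such that, for each integer $k\geq1$ and all sufficiently large $t$,
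\begin{equation}\label{eq:TwoSided}
(1-k\varepsilon(t))\, r\big(t+\varepsilon(t)\,t\,r(t)\big)^{k}\leq\|T(t)A^{-k}\|\leq r(t)^{k}.
\end{equation}
\end{theorem}

The spectrum can be prescribed as well. For a closed set $\Sigma\subset\C$ contained in the open left half-plane, put
\[
r_\Sigma(t)=\sup_{\lambda\in\Sigma}\frac{e^{t\Real\lambda}}{|\lambda|}, \qquad r_\varnothing(t)=0.
\]
It is well known that $\|T(t)A^{-1}\|\geq r_{\sigma(A)}(t)$, with equality for normal generators. For the rates in Theorem \ref{t:Main}, this inequality turns out to be the only link between spectrum and decay.

\begin{corollary}\label{c:Spectrum}
Let $r$ be as in Theorem \ref{t:Main} and let $\Sigma\subset\C$ be a closed set contained in the open left half-plane. The following are equivalent:
\begin{itemize}
\item[$(a)$] some bounded $C_0$-semigroup on a Banach space satisfies $\sigma(A)=\Sigma$ and $\|T(t)A^{-1}\|\sim r(t)$;
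\item[$(b)$] some contraction $C_0$-semigroup on a separable Hilbert space has these two properties;
\item[$(c)$] $\limsup_{t\to\infty}r_\Sigma(t)/r(t)\leq1$.
\end{itemize}
\end{corollary}

For individual orbits, we can replace the upper limit in Theorem \ref{t:CNV} by a limit, and the single vector by a dense set of vectors in $D(A^\infty)=\bigcap_k D(A^k)$.

\begin{theorem}\label{t:Orbits}
Let $r$ be any positive function tending to $0$. There is a contraction $C_0$-semigroup on a separable Hilbert space $H$, whose generator $A$ has compact resolvent and empty spectrum, such that the vectors $x\in D(A^\infty)$ with
\begin{equation}\label{eq:Orbits}
\lim_{t\to\infty}\frac{\|T(t)A^{-1}x\|}{r(t)}=\infty
\end{equation}
are dense in $H$.
\end{theorem}

These statements should be compared with the general results on large orbits in \cite{vN,MT}, where one fixed semigroup has orbits that decay more slowly than any given function. Classical orbits of a semi-uniformly stable semigroup cannot behave in that way, so the semigroup in Theorem \ref{t:Orbits} must depend on $r$. Slow semi-uniform decay on Hilbert spaces is familiar from normal semigroups, whose rates are the logarithmically convex functions $r_\Sigma$ with $\Sigma\neq\varnothing$. It also occurs for the port-Hamiltonian systems of \cite{ASVW}, where it is governed by Diophantine approximation.

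The proof in \cite{CNV} applies a method from \cite{BT} to scalar counterexamples for the Ingham-Karamata theorem (cf. \cite{BDV,DV}). We proceed differently. Our semigroups are orthogonal sums of blocks that are active at higher and higher frequencies, a device that goes back to Zabczyk \cite{Zabczyk}. Each block is obtained from the nilpotent shift on $L^2(0,\tau)$ through the standard $H^\infty$-calculus for compressed shifts (cf. \cite{Sarason}). The essential point is the choice of the symbol, namely $z+u^{-1}\arsinh(\omega/z)$ with large $u$ and $\omega$. It damps the frequencies below $\omega$ by the right amount, while waves of slightly higher frequency travel undamped at almost unit speed. After an initial period, $\|T(t)A^{-1}\|$ therefore stays close to $1/\omega$ until shortly before time $\tau$, when it drops to zero. Section \ref{s:Construction} contains this construction. In Section \ref{s:Sharp} we limit the steepness of such drops by running Newman's contour method \cite{Newman}, used for semigroups in \cite{AB,BD}, backwards in time. The two remaining results are proved in Section \ref{s:Rest}.

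Upper bounds for $\|T(t)A^{-1}\|$ do become available once the growth of the resolvent along $i\R$ is known, and on Hilbert spaces they are sharp for large classes of growth functions. We refer to \cite{BD,BT,CST,RSS} for that theory, which is not needed here.

\section{The proofs of Theorems \ref{t:Main} and \ref{t:Monotone}}\label{s:Construction}

We first recall the functional calculus. Write $\C_+=\{z\in\C \mid \Real z>0\}$, and let $\widehat f$ be the Laplace transform of $f\in L^2(0,\infty)$. By the Paley-Wiener theorem, each $\Phi\in H^\infty(\C_+)$ defines an operator $M_\Phi$ on $L^2(0,\infty)$ through $\widehat{M_\Phi f}=\Phi\widehat f$, and $\|M_\Phi\|\leq\|\Phi\|_\infty$. The symbol $e^{-tz}$ gives the right shift by $t$. Since $M_\Phi$ commutes with the shifts, it leaves $L^2(\tau,\infty)$ invariant for every $\tau>0$. Consequently, if $[\Phi]$ denotes the compression of $M_\Phi$ to $L^2(0,\tau)$, then $\Phi\mapsto[\Phi]$ is a contractive unital algebra homomorphism, and $[e^{-tz}]=0$ for $t\geq\tau$. Plancherel's theorem gives
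\begin{equation}\label{eq:Plancherel}
\langle[\Phi]f,g\rangle=\frac1{2\pi}\int_\R\Phi(i\xi)\widehat f(i\xi)\overline{\widehat g(i\xi)}\,d\xi, \qquad f,g\in L^2(0,\tau).
\end{equation}

The following lemma supplies the blocks. It is important that it imposes no relation between $\tau$ and $\omega$.

\begin{lemma}\label{l:Block}
Let $m\geq2$ be an integer, and let $\tau\geq2m^5$ and $\omega\geq\exp(2m^5)$. There is a contraction $C_0$-semigroup on $L^2(0,\tau)$ such that, for all integers $1\leq k\leq m$,
\begin{itemize}
\item[$(i)$] $T(t)=0$ for $t\geq\tau$;
\item[$(ii)$] $A^{-1}$ is compact and $\|A^{-1}\|\leq2m^4/\log\omega\leq1/m$;
\item[$(iii)$] $\|T(t)A^{-k}\|\leq(1+1/m)^k\omega^{-k}$ for $t\geq m^5$;
\item[$(iv)$] $\|T(t)A^{-k}\|\geq(1-12k/m)\,\omega^{-k}$ for $0\leq t\leq\tau-\tau/(m\omega)$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\sinh$ maps the half-strip $\{\zeta\mid\Real\zeta>0,\ |\Imaginary\zeta|<\pi/2\}$ conformally onto $\C_+$. Let $\arsinh$ be its inverse. Put $u=m^4$ and
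\[
\psi(z)=\arsinh(\omega/z), \qquad \phi(z)=z+\frac{\psi(z)}{u}, \qquad z\in\C_+.
\]
Both functions map $\C_+$ into itself and extend continuously to $i\R\setminus\{0\}$.

We begin with some estimates for $\phi$ on $\C_+$. Since $|\sinh\zeta|\leq\cosh(\Real\zeta)\leq e^{\Real\zeta}$ for $\Real\zeta>0$, we have $\omega/|z|\leq e^{\Real\psi(z)}$, and so
\begin{equation}\label{eq:Phi1}
|e^{-u\phi(z)}|\leq|z|/\omega.
\end{equation}
As $\Real\psi>0$ and $|\Imaginary\psi|<\pi/2$, we also have
\begin{equation}\label{eq:Phi2}
|z|\leq\Big|z+\frac{\Real\psi(z)}{u}\Big|\leq|\phi(z)|+\frac{\pi}{2u}\leq|\phi(z)|+1.
\end{equation}
Together, these inequalities yield $\omega\leq(1+|\phi|)e^{u|\phi|}\leq e^{(u+1)|\phi|}$. Hence
\begin{equation}\label{eq:Phi3}
|\phi(z)|\geq\frac{\log\omega}{2m^4}\geq m.
\end{equation}
Now \eqref{eq:Phi2} implies $|z|\leq(1+1/m)|\phi(z)|$. For $t\geq m^5$ and $k\leq m$ we have $t\geq ku$, so that \eqref{eq:Phi1} gives
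\begin{equation}\label{eq:Phi4}
\Big|\frac{e^{-t\phi(z)}}{\phi(z)^k}\Big|\leq\Big|\frac{e^{-u\phi(z)}}{\phi(z)}\Big|^k\leq\frac{(1+1/m)^k}{\omega^k}.
\end{equation}

Define $T(t)=[e^{-t\phi}]$. This is a semigroup of contractions, and it is strongly continuous by Plancherel's theorem and dominated convergence. The factorization $T(t)=[e^{-tz}][e^{-t\psi/u}]$ proves $(i)$. In particular, $A$ has empty spectrum. For $\lambda>0$, \eqref{eq:Plancherel} and Fubini's theorem show that $(\lambda-A)^{-1}=[1/(\lambda+\phi)]$. By \eqref{eq:Phi3}, $1/(\lambda+\phi)\to1/\phi$ uniformly on $\C_+$ as $\lambda\to0^+$. Therefore
\[
A^{-1}=-[1/\phi], \qquad T(t)A^{-k}=(-1)^k[e^{-t\phi}\phi^{-k}].
\]
Thus $(iii)$ follows from \eqref{eq:Phi4}, and the bound in $(ii)$ from \eqref{eq:Phi3}. The function $(1+z)/\phi$ is bounded, and $[1/(1+z)]$ is convolution with $e^{-x}$ on $L^2(0,\tau)$, which is a Hilbert-Schmidt operator. So $A^{-1}=-[(1+z)/\phi][1/(1+z)]$ is compact.

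We turn to $(iv)$. By contractivity, it is enough to consider
\[
t=\tau-\eta, \qquad \text{where } \eta=\frac{\tau}{m\omega}.
\]
Note that $t\geq\tau/2\geq m^5$. Set $\xi_0=(1+2/m)\omega$ and
\[
f(x)=\eta^{-1/2}e^{i\xi_0x}\mathbf{1}_{(0,\eta)}(x), \qquad g(x)=f(x-t).
\]
Both are unit vectors in $L^2(0,\tau)$, and \eqref{eq:Plancherel} gives
\begin{equation}\label{eq:Test}
\|T(t)A^{-k}\|\geq|\langle T(t)A^{-k}f,g\rangle|=\Big|\int_\R h\,d\mu\Big|,
\end{equation}
where
\[
h(\xi)=\frac{e^{it\xi-t\phi(i\xi)}}{\phi(i\xi)^k}, \qquad d\mu(\xi)=\frac{1}{2\pi}|\widehat f(i\xi)|^2\,d\xi.
\]
Here $\mu$ is a probability measure, and $|h|\leq(1+1/m)^k\omega^{-k}\leq3\omega^{-k}$ by \eqref{eq:Phi4}. Let $J=[\xi_0-b,\xi_0+b]$, with $b=m/\eta=m^2\omega/\tau\leq\omega/m$. From $|\widehat f(i\xi)|^2\leq4\eta^{-1}(\xi-\xi_0)^{-2}$ we obtain
\[
\mu(\R\setminus J)\leq\frac{4}{\pi\eta b}\leq\frac2m.
\]
For $\xi\in J$ we have $(1+1/m)\omega\leq\xi\leq(1+3/m)\omega$, and hence
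\[
\phi(i\xi)=i(\xi-\beta(\xi)), \qquad \text{where } \beta(\xi)=\frac1u\arcsin\frac\omega\xi\in(0,1).
\]
Moreover, on $J$,
\[
|\beta'(\xi)|=\frac{\omega}{u\xi\sqrt{\xi^2-\omega^2}}\leq\frac{\sqrt m}{u\omega},
\qquad \text{so that} \qquad
t|\beta(\xi)-\beta(\xi_0)|\leq\frac{\tau b\sqrt m}{u\omega}=m^{-3/2}\leq\frac1m.
\]
With the unimodular constant $\gamma=i^ke^{-it\beta(\xi_0)}$, it follows that
\[
\Real(\gamma h(\xi))=\frac{\cos\big(t(\beta(\xi)-\beta(\xi_0))\big)}{(\xi-\beta(\xi))^k}\geq\frac{1-1/m}{(1+3/m)^k\omega^k}, \qquad \xi\in J.
\]
Inserting these estimates into \eqref{eq:Test}, and using $(1+3/m)^{-k}\geq1-3k/m$, we find
\[
\omega^k\|T(t)A^{-k}\|\geq\Big(1-\frac2m\Big)\Big(1-\frac1m\Big)\Big(1+\frac3m\Big)^{-k}-\frac6m\geq1-\frac{9+3k}{m}\geq1-\frac{12k}{m}.
\qedhere
\]
\end{proof}

The blocks will be assembled by means of an elementary observation.

\begin{lemma}\label{l:Sum}
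Let $(T_n(t))_{t\geq0}$ be a sequence of nilpotent contraction $C_0$-semigroups on Hilbert spaces. Suppose that their generators $A_n$ have compact inverses and that $\|A_n^{-1}\|\to0$. Then $T(t)=\bigoplus_nT_n(t)$ is a contraction $C_0$-semigroup, its generator $A$ has compact resolvent and empty spectrum, and $\|T(t)A^{-k}\|=\sup_n\|T_n(t)A_n^{-k}\|$.
\end{lemma}

\begin{proof}
The orthogonal sum is a contraction $C_0$-semigroup generated by $A=\bigoplus_nA_n$ with its maximal domain. The inverse $A^{-1}=\bigoplus_nA_n^{-1}$ is a norm limit of compact operators, so $\sigma(A)$ consists of eigenvalues. An eigenvalue of $A$ would be an eigenvalue of some $A_n$, which nilpotency excludes. The norm formula is clear.
\end{proof}

We can now construct semigroups with a given rate.

\begin{proof}[Proof of Theorem \ref{t:Monotone}]
Let $m(\tau)$ be the largest integer $m\geq2$ such that
\begin{equation}\label{eq:Choice}
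2m^5\leq\min\Big\{\tau,\ \log\frac1{r(\tau)},\ r(m^5)\log\frac1{r(\tau)}\Big\}.
\end{equation}
For fixed $m$, the right-hand side is non-decreasing in $\tau$ and tends to $\infty$. Thus $m(\tau)$ is defined on some half-line $[\tau_0,\infty)$, where it is non-decreasing and tends to $\infty$. On this half-line we have $\tau>1$ and $r(\tau)<1$, and the function
\[
y(\tau)=\frac{r(\tau)}{m(\tau)}
\]
is non-increasing with values in $(0,1/2]$.

For $\tau\geq\tau_0$, let $(T_\tau(t))_{t\geq0}$ be the semigroup of Lemma \ref{l:Block} with $m=m(\tau)$ and $\omega=(1+1/m)/r(\tau)$, and let $A_\tau$ be its generator. By \eqref{eq:Choice}, the lemma is applicable and
\begin{equation}\label{eq:Inverse}
\|A_\tau^{-1}\|\leq\min\{1/m,\ r(m^5)\}.
\end{equation}
Let $k\leq m$. We claim that
\begin{equation}\label{eq:BlockUpper}
\|T_\tau(t)A_\tau^{-k}\|\leq r(t)^k, \qquad t\geq0.
\end{equation}
Indeed, for $t\leq m^5$ the left-hand side is at most $r(m^5)^k$ by \eqref{eq:Inverse}. For $m^5\leq t\leq\tau$ it is at most $r(\tau)^k$ by $(iii)$, and for $t\geq\tau$ it vanishes. Since $r$ is non-increasing, the claim follows. On the other hand, $1/(m\omega)\leq y(\tau)$ and $1-k/m\leq(1+1/m)^{-k}\leq1$, so $(iv)$ yields
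\begin{equation}\label{eq:BlockLower}
\|T_\tau(t)A_\tau^{-k}\|\geq\Big(1-\frac{13k}{m(\tau)}\Big)r(\tau)^k, \qquad 0\leq t\leq\tau(1-y(\tau)).
\end{equation}

The function $y$ is bounded away from zero on bounded intervals. We may therefore choose a set $\Lambda\subset[\tau_0,\infty)$ that has finitely many points in each bounded interval and meets every interval $[p,p+y(p)]$ with $p\geq\tau_0$. Define
\[
T(t)=\bigoplus_{\tau\in\Lambda}T_\tau(t) \qquad \text{on} \qquad \bigoplus_{\tau\in\Lambda}L^2(0,\tau).
\]
By \eqref{eq:Inverse} and Lemma \ref{l:Sum}, this is a contraction $C_0$-semigroup whose generator has compact resolvent and empty spectrum.

Fix $k$, and let $t\geq\tau_0$ be so large that $m(t)\geq13k$. At time $t$ the summands with $\tau\leq t$ vanish, while those with $\tau>t$ satisfy $m(\tau)\geq k$. Hence \eqref{eq:BlockUpper} gives the upper bound in \eqref{eq:TwoSided}. For the lower bound, take $p=t(1+2y(t))$ and $\tau\in\Lambda\cap[p,p+y(p)]$. Since $y(p)\leq ty(t)$ and $y(\tau)\leq y(t)\leq1/2$, we have
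\[
t\leq\tau\leq t+3ty(t) \qquad \text{and} \qquad \tau(1-y(\tau))\geq t(1+2y(t))(1-y(t))\geq t.
\]
Thus \eqref{eq:BlockLower} applies and shows that
\[
\|T(t)A^{-k}\|\geq\Big(1-\frac{13k}{m(t)}\Big)\,r\Big(t+\frac{3tr(t)}{m(t)}\Big)^k.
\]
This gives \eqref{eq:TwoSided} with $\varepsilon(t)=13/m(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Main}]
Take the semigroup from Theorem \ref{t:Monotone}. By \eqref{eq:Reg}, there is $C>0$ such that, for large $t$,
\[
0\leq r(t)-r\big(t+\varepsilon(t)\,t\,r(t)\big)\leq\frac Ct\,\varepsilon(t)\,t\,r(t)=C\varepsilon(t)r(t).
\]
Both bounds in \eqref{eq:TwoSided} are therefore asymptotic to $r(t)^k$.
\end{proof}

\section{The proof of Theorem \ref{t:Sharp}}\label{s:Sharp}

The obstruction behind Theorem \ref{t:Sharp} is that extreme smallness of $\|T(t)A^{-1}\|$ propagates backwards in time, over intervals whose length is proportional to the time elapsed.

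\begin{lemma}\label{l:Backward}
Let $\mathcal{T}$ be a bounded $C_0$-semigroup on a Banach space with $0\notin\sigma(A)$. There is $C>0$ such that, whenever $\tau\geq2(1+\|A^{-1}\|)$ and $\|T(\tau)A^{-1}\|\leq e^{-\tau}$,
\[
\|T(\tau-s)A^{-1}\|\leq C\Big(\sqrt{\frac s\tau}+\frac1s\Big), \qquad 0<s\leq\frac{\tau}{24}.
\]
\end{lemma}

\begin{proof}
Put $K=\sup_{t\geq0}\|T(t)\|\geq1$ and $c=\min\{1,1/(4\|A^{-1}\|)\}$. Consider the entire operator-valued functions defined by the strong integrals
\[
F_s(z)=\int_0^se^{-zv}T(\tau-v)\,dv, \qquad 0<s\leq\tau,
\]
and write $F=F_\tau$. Then
\begin{equation}\label{eq:Fs0}
F_s(0)=T(\tau)A^{-1}-T(\tau-s)A^{-1}.
\end{equation}

We first estimate $F$ on $\C_+$. Trivially, $\|F(z)\|\leq K\tau$ there. Moreover, $(z+A)F(z)=T(\tau)-e^{-z\tau}I$. For $|z|\leq2c$ we have $\|zA^{-1}\|\leq1/2$, and hence
\[
F(z)=(I+zA^{-1})^{-1}\big(T(\tau)A^{-1}-e^{-z\tau}A^{-1}\big).
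\]
The map $w=(z-c)/(z+c)$ sends $\C_+$ onto the unit disc, and $|w|\leq1/3$ corresponds to the closed disc with diameter $[c/2,2c]$. On the latter disc,
\[
\|F(z)\|\leq2(1+\|A^{-1}\|)e^{-c\tau/2}\leq K\tau e^{-c\tau/2}.
\]
Hadamard's three circles theorem in the variable $w$ now gives
\[
\|F(z)\|\leq K\tau\exp\Big(-\frac{c\tau}{2}\cdot\frac{\log(1/|w|)}{\log3}\Big), \qquad \frac13\leq|w|<1.
\]
Let $0<s\leq\tau/24$ and $R=c\sqrt{\tau/(6s)}$, so that $R\geq2c$. If $z\in\C_+$ and $|z|=R$, then $|w|\geq1/3$ and
\[
\log\frac1{|w|}\geq\frac{1-|w|^2}{2}=\frac{2c\Real z}{|z+c|^2}\geq\frac{8c\Real z}{9R^2}.
\]
Since $\log3<4/3$, we conclude that
\begin{equation}\label{eq:FSmall}
\|F(z)\|\leq K\tau\exp\Big(-\frac{c^2\tau\Real z}{3R^2}\Big)=K\tau e^{-2s\Real z}, \qquad z\in\C_+,\ |z|=R.
\end{equation}

Next we use Newman's form of Cauchy's formula,
\[
F_s(0)=\frac1{2\pi i}\int_{|z|=R}F_s(z)N(z)\,dz, \qquad N(z)=\frac{e^{sz}}{z}\Big(1+\frac{z^2}{R^2}\Big).
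\]
On the circle, $|N(z)|=2|\Real z|e^{s\Real z}/R^2$. Direct estimation of the integrals gives
\[
\|F_s(z)\|\leq\frac{Ke^{-s\Real z}}{|\Real z|} \quad (\Real z<0), \qquad \|F_s(z)-F(z)\|\leq\frac{Ke^{-s\Real z}}{\Real z} \quad (\Real z>0).
\]
On the right semicircle $\Gamma$ we write $F_s=(F_s-F)+F$ and apply \eqref{eq:FSmall}. This leads to
\[
\|F_s(0)\|\leq\frac{2K}{R}+\frac{K\tau}{\pi R^2}\int_\Gamma(\Real z)\,e^{-s\Real z}\,|dz|.
\]
We have $xe^{-sx}\leq s^{-1}e^{-sx/2}$ for $x\geq0$, and $\int_\Gamma e^{-s\Real z/2}\,|dz|\leq2\pi/s$ by Jordan's inequality. Therefore
\[
\|F_s(0)\|\leq\frac{2K}{R}+\frac{2K\tau}{R^2s^2}=\frac{2\sqrt6K}{c}\sqrt{\frac s\tau}+\frac{12K}{c^2s}.
\]
The lemma follows from \eqref{eq:Fs0}, because $\|T(\tau)A^{-1}\|\leq e^{-\tau}\leq1/s$.
\end{proof}

It remains to build a rate whose drops are too steep for Lemma \ref{l:Backward}.

\begin{proof}[Proof of Theorem \ref{t:Sharp}]
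Start with $\tau_0=0$ and $a_1=1/3$. Given $\tau_{n-1}$ and $a_n$, choose $\tau_n>\max\{2\tau_{n-1},a_n^{-6}\}$ so large that $\Psi(t)\geq2a_n^{-3}$ for all $t\geq\tau_n/2$, and set
\[
s_n=a_n^4\tau_n, \qquad a_{n+1}=e^{-2\tau_n}.
\]
Then $a_n$ decreases to $0$ and $\tau_n$ increases to $\infty$. Also, $a_n^{-2}\leq s_n\leq\tau_n/24$, and in particular $\tau_n-s_n>\tau_n/2>\tau_{n-1}$. Let $r$ be a smooth non-increasing function that equals $a_n$ on $[\tau_{n-1},\tau_n-s_n]$ and satisfies $|r'|\leq2a_n/s_n$ on $[\tau_n-s_n,\tau_n]$, for every $n\geq1$. On the latter intervals,
\[
t|r'(t)|\leq\frac{2a_n\tau_n}{s_n}=2a_n^{-3}\leq\Psi(t),
\]
and elsewhere $r'=0$.

Suppose that a bounded $C_0$-semigroup satisfies $0\notin\sigma(A)$ and $\|T(t)A^{-1}\|=O(r(t))$. As $r(\tau_n)=e^{-2\tau_n}$, Lemma \ref{l:Backward} applies with $\tau=\tau_n$ and $s=s_n$ for all large $n$. It yields
\[
\frac{\|T(\tau_n-s_n)A^{-1}\|}{r(\tau_n-s_n)}\leq\frac{C}{a_n}\Big(a_n^2+\frac1{s_n}\Big)\leq2Ca_n\to0.
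\qedhere
\]
\end{proof}

\section{The proofs of Corollary \ref{c:Spectrum} and Theorem \ref{t:Orbits}}\label{s:Rest}

\begin{proof}[Proof of Corollary \ref{c:Spectrum}]
Clearly $(b)$ implies $(a)$. That $(a)$ implies $(c)$ is the usual spectral inclusion, whose proof we recall. For $\lambda\in\sigma(A)$,
\[
T(t)A^{-1}-\frac{e^{\lambda t}}{\lambda}I=(I-\lambda A^{-1})\Big(\int_0^te^{\lambda(t-v)}T(v)\,dv-\frac{e^{\lambda t}}{\lambda}I\Big).
\]
The two factors commute, and the first is not invertible. Hence $e^{\lambda t}/\lambda\in\sigma(T(t)A^{-1})$, so that $\|T(t)A^{-1}\|\geq r_\Sigma(t)$.

Assume $(c)$. If $\Sigma=\varnothing$, then $(b)$ is contained in Theorem \ref{t:Main}. Otherwise, let $B$ be a diagonal operator on a separable Hilbert space whose eigenvalues form a dense subset of $\Sigma$. It generates a contraction semigroup, $\sigma(B)=\Sigma$, and $\|e^{tB}B^{-1}\|=r_\Sigma(t)$. Let $A_0$ be the generator provided by Theorem \ref{t:Main}. Then $A=A_0\oplus B$ generates a contraction semigroup with $\sigma(A)=\Sigma$ and
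\[
\|T(t)A^{-1}\|=\max\big\{\|e^{tA_0}A_0^{-1}\|,\ r_\Sigma(t)\big\}\sim r(t).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Orbits}]
For $m\geq25$, put $\omega_m=\exp(2m^5)$, and choose an increasing sequence $\tau_m\geq2m^5$ such that
\begin{equation}\label{eq:Times}
r(t)\leq e^{-2\omega_{m+1}}, \qquad t\geq\tau_m/2.
\end{equation}
Let $(T_m(t))_{t\geq0}$, with generator $A_m$, be given by Lemma \ref{l:Block} for the parameters $m,\tau_m,\omega_m$. By Lemma \ref{l:Sum}, the semigroup $T(t)=\bigoplus_mT_m(t)$ on $H=\bigoplus_mL^2(0,\tau_m)$ is contractive, and its generator has compact resolvent and empty spectrum.

Since $1-12/m>1/2$, property $(iv)$ provides unit vectors $y_m$ with
\[
\|T_m(\tau_m/2)A_m^{-1}y_m\|\geq\frac{1}{2\omega_m}.
\]
Fix a non-negative $\chi\in C_c^\infty(0,1)$ with integral $1$, and set
\[
x_m=\int_0^1\chi(v)\,T_m\Big(\frac{v}{4\omega_m}\Big)y_m\,dv.
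\]
Integration by parts shows that $x_m\in D(A_m^\infty)$ and $\|A_m^kx_m\|\leq\|\chi^{(k)}\|_{L^1}(4\omega_m)^k$ for $k\geq0$. Consequently, $x=(e^{-\omega_m}x_m)_{m\geq25}$ belongs to $D(A^\infty)$.

From $\|(T_m(v)-I)A_m^{-1}\|\leq v$ we get $\|A_m^{-1}(x_m-y_m)\|\leq1/(4\omega_m)$. By contractivity, $\|T_m(t)A_m^{-1}x_m\|\geq1/(4\omega_m)$ for $t\leq\tau_m/2$. Retaining only the $m$th coordinate and using \eqref{eq:Times}, we obtain, for $m\geq26$,
\[
\frac{\|T(t)A^{-1}x\|}{r(t)}\geq\frac{e^{\omega_m}}{4\omega_m}, \qquad \frac{\tau_{m-1}}{2}\leq t\leq\frac{\tau_m}{2}.
\]
Thus $x$ satisfies \eqref{eq:Orbits}. Finally, the vectors $x'\in D(A^\infty)$ with finitely many non-zero coordinates are dense in $H$, and each of them has $T(t)A^{-1}x'=0$ for large $t$. The vectors $x+x'$ therefore form a dense set on which \eqref{eq:Orbits} holds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} W.~Arendt, C.~J.~K.~Batty, \emph{Tauberian theorems and stability of one-parameter semigroups}, Trans. Amer. Math. Soc. \textbf{306} (1988), 837--852.

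\bibitem{ABHN} W.~Arendt, C.~J.~K.~Batty, M.~Hieber, F.~Neubrander, \emph{Vector-valued Laplace transforms and Cauchy problems}, second edition, Birkh\"auser, Basel, 2011.

\bibitem{ASVW} S.~Arora, F.~Schwenninger, I.~Vukusic, M.~Waurick, \emph{A universal example for quantitative semi-uniform stability}, arXiv:2410.02357.

\bibitem{BD} C.~J.~K.~Batty, T.~Duyckaerts, \emph{Non-uniform stability for bounded semi-groups on Banach spaces}, J. Evol. Equ. \textbf{8} (2008), 765--780.

\bibitem{BT} A.~Borichev, Yu.~Tomilov, \emph{Optimal polynomial decay of functions and operator semigroups}, Math. Ann. \textbf{347} (2010), 455--478.

\bibitem{BDV} F.~Broucke, G.~Debruyne, J.~Vindas, \emph{On the absence of remainders in the Wiener-Ikehara and Ingham-Karamata theorems: a constructive approach}, Proc. Amer. Math. Soc. \textbf{149} (2021), 1053--1060.

\bibitem{CNV} M.~Callewaert, L.~Neyt, J.~Vindas, \emph{Optimal decay of semi-uniformly stable operator semigroups with empty spectrum}, arXiv:2507.20376.

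\bibitem{CNV2} M.~Callewaert, L.~Neyt, J.~Vindas, \emph{Spectral characterizations of stable operator semigroups}, arXiv:2606.15926.

\bibitem{CST} R.~Chill, D.~Seifert, Yu.~Tomilov, \emph{Semi-uniform stability of operator semigroups and energy decay of damped waves}, Philos. Trans. Roy. Soc. A \textbf{378} (2020), 20190614.

\bibitem{DV} G.~Debruyne, J.~Vindas, \emph{Note on the absence of remainders in the Wiener-Ikehara theorem}, Proc. Amer. Math. Soc. \textbf{146} (2018), 5097--5103.

\bibitem{MT} V.~M\"uller, Yu.~Tomilov, \emph{``Large'' weak orbits of $C_0$-semigroups}, Acta Sci. Math. (Szeged) \textbf{79} (2013), 475--505.

\bibitem{vN} J.~van Neerven, \emph{The asymptotic behaviour of semigroups of linear operators}, Birkh\"auser, Basel, 1996.

\bibitem{Newman} D.~J.~Newman, \emph{Simple analytic proof of the prime number theorem}, Amer. Math. Monthly \textbf{87} (1980), 693--696.

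\bibitem{RSS} J.~Rozendaal, D.~Seifert, R.~Stahn, \emph{Optimal rates of decay for operator semigroups on Hilbert spaces}, Adv. Math. \textbf{346} (2019), 359--388.

\bibitem{Sarason} D.~Sarason, \emph{Generalized interpolation in $H^\infty$}, Trans. Amer. Math. Soc. \textbf{127} (1967), 179--203.

\bibitem{Zabczyk} J.~Zabczyk, \emph{A note on $C_0$-semigroups}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{23} (1975), 895--898.

\end{thebibliography}

\end{document}
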